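\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
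\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bG}{\mathbf G}
\newcommand{\ba}{{\boldsymbol\alpha}}

\begin{document}
\title{Standard invariants of infinite index subfactors cannot be axiomatized}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Popa's reconstruction theorem has no analog for the higher relative commutants of infinite index subfactors, even with their planar calculus. We construct a family of candidate standard invariants, all semisimple and with the same fusion rules. Each one either comes from an irreducible $II_1$-subfactor whose smaller factor is hyperfinite, or is realized over no factor at all. The first alternative holds on a complete analytic set of parameters, so no countable list of relations describes it.
\end{abstract}
\tableofcontents

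\section{Introduction}

The \underline{standard invariant} of a finite index $II_1$-subfactor \cite{Jones} is its lattice of higher relative commutants. Popa's reconstruction theorem \cite{Popa} says which lattices occur: they are the ones satisfying a short list of relations. Jones recast these relations as an action of the planar operad \cite{PA}. Because of these results, one can construct subfactors, or rule them out, by working with the axioms alone.

Part of this structure survives at infinite index. Burns \cite{Burns} constructed rotations on the central $L^2$-vectors. Penneys \cite{Penneys} asked what the standard invariant should be and how strong a planar calculus it admits. For $A\subset B$, $H=L^2(B)$, and $H^n=\bigotimes_A^nH$, he found compatible planar calculi on the centralizer algebras $Q_n=\End_{A-A}(H^n)$ and the central vectors $P_n=A'\cap H^n$. V.~Jones and Penneys \cite{GICAR} proposed this structure as a definition of the standard invariant.

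For extremal irreducible \underline{discrete} inclusions, where $H$ is a direct sum of bifinite bimodules, C.~Jones and Penneys \cite{JP} found axioms and proved a reconstruction theorem. Their theory is built on rigid tensor categories. Without rigidity, one is left with:

\begin{quest}\label{quest:Main}
Is there a list of relations which characterizes the standard invariants of $II_1$-subfactors of arbitrary index?
\end{quest}

We show that the answer is no. Our standard invariant (Definition \ref{defn:SI}) contains both towers of relative commutants, the operator valued weights and involutions of \cite{Penneys}, the central vectors, and the rotations. A \underline{candidate} is abstract data of the same kind.

Let $\cP=(\N^\N)^\N$ be the Polish space of sequences $p=(p_k)_{k\ge0}$ of maps $\N\to\N$. A \underline{thread} for $p$ is a sequence $(n_k)_{k\geq 0}$ with $p_k(n_{k+1})=n_k$ for all $k$. Let $\cR$ be the hyperfinite $II_1$-factor.

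\begin{thm}\label{thm:Main}
For each $p\in\cP$, there is a $W^*$-tensor category $\cC_p$ with simple unit, together with an associated candidate $\cS_p$. The algebras $Q_n$ of $\cS_p$ are direct sums of type $I$ factors. These algebras and the fusion rules are independent of $p$, the tensor product of morphisms is continuous in $p$, and $(\cS_p)$ is a Borel family. The following are equivalent:
\begin{enumerate}
\item[(1)] $p$ has a thread,
\item[(2)] $\cS_p$ is the standard invariant of an irreducible $II_1$-subfactor $\cR\subset B$,
\item[(3)] $\cS_p$ is the standard invariant of some $II_1$-subfactor,
\item[(4)] there is a fully faithful unitary tensor functor $\cC_p\to\Bim(\cR)$, and
\item[(5)] there is a fully faithful unitary tensor functor $\cC_p\to\Bim(M)$ for some factor $M$ of any type.
\end{enumerate}
\end{thm}

Having a thread is a complete analytic condition. In contrast, a relation asserts something about \emph{all} inputs, so it is a coanalytic condition (Definition \ref{defn:Universal}).

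\begin{thm}\label{thm:NoAxioms}
The set of $p\in\cP$ for which $\cS_p$ is a standard invariant is complete analytic. Hence no countable list of relations characterizes the standard invariants of $II_1$-subfactors. This remains true for irreducible subfactors all of whose centralizer algebras are direct sums of type $I$ factors.
\end{thm}

In particular, finding further tangles or further identities cannot produce a reconstruction theorem, as long as the new operations are Borel functions of the old ones. The theorem does not address invariants which record new data.

The reason for the failure is as follows. For a bimodule $X$ over a $II_1$-factor, $X\otimes\overline X$ is the $L^2$-space of the factor of right module maps of $X$. At finite index, the multiplication of this factor is an intertwiner, so the standard invariant contains it. At infinite index, the multiplication need not be visible, but it must still \emph{exist}. In $\cC_p$, an abelian group acts on this factor, and the category prescribes the spectrum of the action. A product of eigenvectors is an eigenvector, and following these products produces a thread.

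That multiplication restricts the spectra of dynamical systems is familiar from Foia\c{s} and Str\u{a}til\u{a} \cite{FS}. The use of complete analytic sets to show that a program cannot be completed follows Foreman, Rudolph, and Weiss \cite{FRW}. Our bimodules adapt the infinite tensor product actions of Banica \cite{Banica} and Vaes \cite{Vaes}. We choose the tensor factors inductively, in the manner of the Liouville random walks of \cite{KV,Rosenblatt}.

\paragraph{Outline:}
Section \ref{sec:Prelim} fixes the definitions of a standard invariant and of a relation. In Section \ref{sec:Categories}, we attach a tensor category and a candidate to a unitary representation of an abelian group, and we define $\cC_p$ and $\cS_p$. In Section \ref{sec:Obstruction}, we extract a thread from any realization. Section \ref{sec:Realization} proves a general realization theorem over $\cR$. Section \ref{sec:Thread} supplies its input from a thread and finishes the proofs. Section \ref{sec:Examples} gives an explicit example.

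\paragraph{Future research:}
Our argument needs infinite dimensional centralizer algebras, so Question \ref{quest:Main} remains open when every $Q_n$ is finite dimensional. It would also be interesting to know whether the answer changes when the invariant includes Connes' self-dual cones \cite{Cones}, as in the positive structures of \cite{HP}. Finally, we do not know whether $B$ can be chosen hyperfinite in (2) of Theorem \ref{thm:Main}.

\section{Preliminaries}\label{sec:Prelim}

\begin{nota}
We write $\N=\{0,1,\dots\}$, and $\Z^{(S)}$ for the finitely supported functions $S\to\Z$. Traces on finite factors are denoted $\tau$, and $\widehat a$ is the image of $a$ in $L^2$. We omit the subscript on relative tensor products when it is clear.
\end{nota}

We use two standard facts.
\begin{enumerate}
\item[(F1)] \cite{Sauvageot} If $X,Y$ are nonzero bimodules over a factor $M$, then $\End(X_M)\otimes1$ and $1\otimes\End({}_MY)$ are each other's commutants on $X\otimes_MY$.
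\item[(F2)] \cite{Shl}, \cite[Section 3]{KrV} Let $C$ be a tracial von Neumann algebra, and let $E$ be a $C-C$ bimodule with an antiunitary involution $J$ satisfying $J(a\xi b)=b^*(J\xi)a^*$. There is a tracial von Neumann algebra $B\supset C$ with $L^2(B)=\bigoplus_{n\ge0}E^{\otimes_Cn}$ as a $C-C$ bimodule. Its modular conjugation applies $J$ to each tensor factor and reverses their order.
\end{enumerate}

\subsection{Standard invariants and relations}

\begin{defn}\label{defn:SI}
The \underline{standard invariant} of a $II_1$-subfactor $A\subset B$ consists of the following data from \cite{Penneys}, where $H=L^2(B)$.
\begin{enumerate}
\item[(S1)] The algebras $Q_n=\End_{A-A}(H^n)$, the tensor products $Q_m\times Q_n\to Q_{m+n}$, and the Jones projection $e\in Q_1$ onto $L^2(A)$.
\item[(S2)] The two subalgebras of $Q_n$ commuting with the left and with the right $B$-action. Together with their intersection, these give the rest of the two towers $(A_i'\cap A_j)_{i=0,1}$.
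\item[(S3)] The operator valued weights $T_n,T_n\op\colon Q_n^+\to\widehat{Q_{n-1}^+}$. Here $T_n(z)=\sum_\beta R_\beta^*zR_\beta$, where $\{\beta\}$ is a right $A$-basis for $H$ of two-sided bounded vectors and $R_\beta\xi=\xi\otimes\beta$.
\item[(S4)] The involutions $j_n(z)=J_nz^*J_n$, where $J_n(\xi_1\otimes\cdots\otimes\xi_n)=J\xi_n\otimes\cdots\otimes J\xi_1$.
\item[(S5)] The spaces $P_n=A'\cap H^n$, with their $Q_n$-actions, their tensor products, and the Burns rotations when these exist.
\end{enumerate}
A \underline{candidate} is any collection of von Neumann algebras, Hilbert spaces, and maps of these types. No relations are imposed.
\end{defn}

The planar operads of \cite{Penneys} act by composites of these operations and of the bilinear trace pairings they determine.

\begin{defn}\label{defn:Universal}
A family of candidates indexed by a Polish space is a \underline{Borel family} if the following hold:
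\begin{itemize}
\item the $Q_n$ and $P_n$ are separable and independent of the parameter, and
\item each operation, as well as membership in the subalgebras (S2), is Borel jointly in the parameter and the inputs.
\end{itemize}
Here the Borel structures are generated by evaluation against normal functionals and vectors.

A \underline{relation} is a statement of the form: for all inputs $z_1,z_2,\dots$, a given Borel condition holds on the values of countably many composites of the operations.
\end{defn}

Isotopy invariance, positivity, commutation, and commuting square conditions are all relations. In a Borel family, the set of parameters at which a relation fails is the projection of a Borel set, so it is analytic. Thus \emph{countably many relations hold on a coanalytic set of parameters}.

\subsection{Threads}

\begin{lem}\label{lem:Threads}
The set of $p\in\cP$ which have a thread is complete analytic. In particular, it is not coanalytic.
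\end{lem}
\begin{proof}
The set is clearly analytic. The trees on $\N$ with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kechris}, and we reduce this set to ours.

Identify $L_k=\N^k\sqcup\{m\in\N: m\ge k\}$ with $\N$. Given a tree $T$, define $p_k\colon L_{k+1}\to L_k$ as follows. Integers are fixed, a sequence in $T$ is sent to its restriction, and a sequence outside $T$ is sent to the integer $k$. This depends continuously on $T$.

Sequences outside $T$ have no preimages. A thread containing the integer $m$ equals $m$ at level $m$, so at level $m+1$ it is a sequence outside $T$, which is impossible. Hence the threads are exactly the infinite branches of $T$.
\end{proof}

\section{Tensor categories of words}\label{sec:Categories}

\subsection{The category and its candidate}

Let $G$ be a countable abelian group.

\begin{defn}
A \underline{junction} $(\cZ,U)$ is a von Neumann algebra $\cZ$ with a conjugate-linear involutive $*$-automorphism $z\mapsto\overline z$, and a homomorphism $U$ from $G$ to the unitary group of $\cZ$ such that $\overline{U_g}=U_g$.
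\end{defn}

Let $\cW$ be the free product of $G$ with the free monoid on two letters $x,\overline x$. Each word is uniquely $w=g_0x_1g_1\cdots x_\ell g_\ell$ with $g_j\in G$ and $x_j\in\{x,\overline x\}$. Its \underline{length} is $|w|=\ell$, and its \underline{shape} is $(x_1,\dots,x_\ell)$.

\begin{defn}\label{defn:Category}
The category $\cC(\cZ,U)$ has objects $\cW$.
\begin{itemize}
\item There are no nonzero morphisms between words of different shapes, or between distinct elements of $G$, and $\End(g)=\C$.
\item If $w,w'$ have the same shape and length $\ell\ge1$, then $\Hom(w,w')=\cZ^{\overline\otimes(\ell-1)}$. Composition and adjoint are those of this algebra.
\item Tensoring with $1_g$ on either side does not change the element representing a morphism.
\item Suppose $f\colon w\to w'$ and $f'$ are morphisms between words of positive length, and let $g_\ell,g_\ell'$ be the last entries of $w,w'$. The tensor product of $f$ and $f'$ is the element
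\begin{equation}\label{eq:Tensor}
f\otimes U_{g_\ell'-g_\ell}\otimes f'.
\end{equation}
\item The conjugate of $w$ is $\overline w=(-g_\ell)\overline{x_\ell}\cdots\overline{x_1}(-g_0)$. The conjugate of a morphism $z_1\otimes\cdots\otimes z_{\ell-1}\colon w\to w'$ is obtained by replacing each $z_j$ with $U_{-g_j'}\overline{z_j}U_{g_j}$ and reversing the order.
\end{itemize}
\end{defn}

As $U$ is a homomorphism, this is a strict $W^*$-tensor category, and conjugation reverses tensor products. Note that $\End(x)=\C$ and $\End(xx)=\cZ$. The element $1\in\C$ gives unitaries $r_g\colon x\to xg$ and $l_g\colon x\to gx$, and by \eqref{eq:Tensor},
\begin{equation}\label{eq:U}
(1_x\otimes l_g)^*(r_g\otimes1_x)=U_g.
\end{equation}

Endomorphisms of a formal direct sum of words are bounded matrices of morphisms. Set
$$
\bH=\bigoplus_{w\in\cW}w,\qquad \bG=\bigoplus_{g\in G}g,\qquad \bH_+=\bigoplus_{w\in\cW,\ g_0=0}w,
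$$
so that $\bH=\bG\otimes\bH_+$.

\begin{defn}\label{defn:Candidate}
The candidate $\cS(\cZ,U)$ is given as follows.
\begin{enumerate}
\item[(S1)] $Q_n=\End(\bH^{\otimes n})$ with the tensor product of $\cC(\cZ,U)$, and $e$ is the projection onto the unit word.
\item[(S2)] The right subalgebra consists of all $z\otimes1_{\bH_+}$, where $z\in\End(\bH^{\otimes(n-1)}\otimes\bG)$ has blocks satisfying $z_{g+h,g'+h}=z_{g,g'}\otimes1_h$. The left subalgebra is its image under $j_n$.
\item[(S3)] $T_n(z)=\sum_wT_w(z_w)$, where $z_w\in\End(\bH^{\otimes(n-1)}\otimes w)$ is a diagonal block of $z$. For $g\in G$, $T_g(f\otimes1_g)=f$. For $|w|\ge1$, $T_w(z)=\infty\cdot q$, where $q\in Q_{n-1}$ is the smallest projection with $z=z(q\otimes1_w)$. Finally, $T_n\op=j_{n-1}T_nj_n$.
\item[(S4)] $j_n(z)=\overline z^{\,*}$.
\item[(S5)] $P_n$ is the multiplicity space of the unit in $\bH^{\otimes n}$. It has orthonormal basis $\{(g_1,\dots,g_n):\sum g_i=0\}$. The product is concatenation, and the rotation sends $(g_1,\dots,g_n)$ to $(g_n,g_1,\dots,g_{n-1})$.
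\end{enumerate}
\end{defn}

\subsection{The family}\label{sec:Family}

Let $I=\{o\}\cup\{u_k,v_k:k\in\N\}$ be a set of symbols, and let $G=\Z^{(I)}$. For $i\in I$, we write $U_i$ for the value of $U$ at the $i$-th generator.

Fix multiplicatively independent numbers $\theta,a,b,c_0,c_1,\dots\in\T$. For $\mu\in\Z^{(\N)}$, set $c^\mu=\prod_nc_n^{\mu(n)}$ and $|\mu|=\sum_n\mu(n)$. Given $p\in\cP$, we let $p_k$ act on $\Z^{(\N)}$ by pushforward, so $|p_k\mu|=|\mu|$.

A \underline{label} is a function $\psi\colon S\to\T$ on a subset $S\subseteq I$. The \underline{basic labels} for $p$ are listed below, where $k\in\N$, $s,t\in\Z$, and $\mu\in\Z^{(\N)}$.
$$
\begin{array}{c|l|l}
&\text{domain }S&\text{values}\\\hline
0&I&\text{all }1\\
1&\{u_0,u_1,\dots\}&\text{all }a^s,\quad s\ne0\\
2&\{o,u_k\}&(1,\,b^t),\quad t\ne0\\
3&\{u_k\}&a^sb^t,\quad s\ne t\\
4&\{u_k,v_k,v_{k+1}\}&\big((ab)^{|\mu|},\,c^{p_k\mu},\,c^\mu\big)\\
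5&\{o,v_{k+1}\}&(1,1)\\
6&\{o\}&1\\
7&\{v_{k+1}\}&c^\mu\\
8&\emptyset&
\end{array}
$$
Let $\mathcal L_p$ be the set of labels obtained from a basic label by multiplying finitely many values by powers of $\theta$. It is closed under complex conjugation.

For $\psi\colon S\to\T$, let $E_\psi=\ell^2(\Z^{(I\setminus S)})$. We let the generator $i$ of $G$ act on $E_\psi$ by the scalar $\psi(i)$ if $i\in S$, and by translation if $i\notin S$.

\begin{defn}
Let
$$
\cZ=\C\oplus\bigoplus_{\psi\in\mathcal L_p}\bigoplus_{m\in\N}\big(B(E_\psi)\oplus B(\overline{E_\psi})\big).
$$
The conjugation swaps the two summands of each pair. The representation $U^p$ is trivial on $\C$, and it is the given representation or its conjugate on the other summands. We set $\cC_p=\cC(\cZ,U^p)$ and $\cS_p=\cS(\cZ,U^p)$.
\end{defn}

\begin{lem}\label{lem:Borel}
The $Q_n$ are direct sums of type $I$ factors. They and the fusion rules are independent of $p$, the tensor product is strongly continuous in $p$, and $(\cS_p)$ is a Borel family.
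\end{lem}
\begin{proof}
Index $\mathcal L_p$ by the row of the table, its parameters, and the powers of $\theta$. Then $\cZ$ is independent of $p$, and each summand of $U_i^p$ is locally constant in $p$. The algebra $Q_n$ is a direct sum of algebras $B(\ell^2(S))\overline\otimes\cZ^{\overline\otimes m}$. By \eqref{eq:Tensor}, the tensor product of two minimal projections on words of positive length is obtained by inserting $1\in\cZ$, which does not involve $p$. Tensoring with $1_g$ does not involve $p$ either. This proves the first three assertions.

The formulas for (S1), (S2), and (S4) depend on $p$ only through finite products of the $U^p_g$ in each matrix entry, and (S5) is independent of $p$. For (S3), the inclusion $f\mapsto f\otimes1_w$ is the conjugate of a fixed inclusion by a diagonal unitary with entries $U^p_g$. Taking the support projection relative to a fixed inclusion is a Borel map.
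\end{proof}

\section{A realization produces a thread}\label{sec:Obstruction}

\begin{thm}\label{thm:Obstruction}
Let $M$ be a factor. Suppose we are given
\begin{itemize}
\item an irreducible $M-M$ bimodule $X$, and invertible bimodules $\chi_g$ for $g\in G$,
\item unitary intertwiners $r_g\colon X\to X\otimes\chi_g$ and $l_g\colon X\to\chi_g\otimes X$, and
\item an isomorphism $\End(X\otimes X)\cong\cZ$ which sends $(1\otimes l_g)^*(r_g\otimes1)$ to $U^p_g$.
\end{itemize}
Then $p$ has a thread.
\end{thm}

For the rest of this section, let $\cH=X\otimes_MX$, let $U=U^p$, and let $\cN=\End(X_M)\otimes1$. Then $\cN$ contains the left $M$-action and $\cN'$ contains the right $M$-action. By (F1) and the irreducibility of $X$, an element of $\cN$ or of $\cN'$ which commutes with both $M$-actions is a scalar.

Since $\chi_g$ is invertible, $\End((X\otimes\chi_g)_M)=\End(X_M)\otimes1$. As $1\otimes l_g$ intertwines the actions of $\End(X_M)$, we see that $U_g$ normalizes $\cN$. For a label $\psi$ with domain $S$, set
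\begin{align*}
\cH(\psi)&=\{\xi\in\cH:U_i\xi=\psi(i)\xi\text{ for all }i\in S\},\\
\cN(\psi)&=\{y\in\cN:U_iyU_i^*=\psi(i)y\text{ for all }i\in S\}.
\end{align*}
Let $\cH_0$ be the space of $G$-invariant vectors.

Translations have no eigenvectors, and the regular representation of an abelian group has abelian commutant. We can therefore read the following from the table.
\begin{enumerate}
\item[(a)] The algebra $\cA=\cZ\cap U(G)'$ is abelian.
\item[(b)] $\cH_0\ne0$, and $\cH(\psi)\ne0$ for all $\psi\in\mathcal L_p$.
\item[(c)] If $\cH(o\mapsto1,v_k\mapsto\zeta)\ne0$, then $\zeta\in\theta^\Z$ (rows 0 and 5).
\item[(d)] $\cH(u_k\mapsto ab)$ lies in the closed span of the spaces
$$
\cH(v_k\mapsto c^{p_k\mu}\theta^d,\ v_{k+1}\mapsto c^\mu\theta^{d'})
$$
with $|\mu|=1$ and $d,d'\in\Z$ (row 4).
\end{enumerate}

\begin{lem}\label{lem:Average}
Suppose $\psi_1,\psi_2$ have the same finite domain $S$. Let $\xi\in\cH(\psi_1)$, $\eta\in\cH(\psi_2)$, and $y\in\cN$. There is a $y'\in\cN(\psi_2\overline{\psi_1})$ in the weak$^*$ closed span of $\{U_gyU_g^*\}$ such that $\langle y'\xi,\eta\rangle=\langle y\xi,\eta\rangle$.
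\end{lem}
\begin{proof}
View $\psi=\psi_2\overline{\psi_1}$ as a character of $\Z^S$. Each operator $\overline{\psi(g)}U_gyU_g^*$ has the same matrix coefficient at $\xi,\eta$ as $y$. Take a weak$^*$ cluster point of their averages over large cubes in $\Z^S$.
\end{proof}

\begin{lem}\label{lem:Eigen}
If $\psi$ has finite domain, then $\cN(\psi)\neq0$ if and only if $\cH(\psi)\ne0$. In this case, the operators in $\cN(\psi)$ have no common nonzero null vector.
\end{lem}
\begin{proof}
The space $\cH_0$ is a nonzero sub-bimodule. The projections onto $\overline{\cN\cH_0}$ and $\overline{\cN'\cH_0}$ lie in $\cN'$ and $\cN$ respectively, and they commute with both $M$-actions. So both are $1$, and $\cH_0$ is cyclic and separating for $\cN$.

If $0\ne y\in\cN(\psi)$, then $0\ne y\cH_0\subseteq\cH(\psi)$. Conversely, let $0\ne\eta\in\cH(\psi)$. Choose $y\in\cN$ and $\xi\in\cH_0$ with $\langle y\xi,\eta\rangle\ne0$, and apply Lemma \ref{lem:Average}.

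Finally, $\cN(\psi)$ is stable under multiplication by the left $M$-action. Hence the projection onto its common kernel lies in $\cN$ and commutes with both $M$-actions, so it is a scalar.
\end{proof}

For $k\in\N$ and $\mu\in\Z^{(\N)}$, let $W_k(\mu)$ be the projection onto the closed span of
$$
\cN(o\mapsto1)\,\cH(v_k\mapsto c^\mu\theta^d),\qquad d\in\Z.
$$
This subspace is invariant under both $M$-actions and under $G$, so $W_k(\mu)\in\cA$. These projections are defined using the multiplication of $\cN$, which is not part of the category.

\begin{lem}\label{lem:Orthogonal}
If $\mu\ne\mu'$, then $W_k(\mu)W_k(\mu')=0$.
\end{lem}
\begin{proof}
Suppose not. As $\cN(o\mapsto1)$ is a $*$-algebra, it contains a $y$ with $\langle y\xi,\eta\rangle\ne0$ for some $\xi\in\cH(v_k\mapsto c^\mu\theta^d)$ and $\eta\in\cH(v_k\mapsto c^{\mu'}\theta^{d'})$. Lemma \ref{lem:Average} gives a nonzero element of $\cN(o\mapsto1,v_k\mapsto c^{\mu'-\mu}\theta^{d'-d})$. By Lemma \ref{lem:Eigen}, this contradicts (c).
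\end{proof}

Let $\Pi\in\cA$ be the projection onto the space where every $U_{u_k}$ acts by $a$. It is nonzero by row 1.

\begin{lem}\label{lem:Cover}
For every $k$, we have $\displaystyle\Pi\le\sum_{|\mu|=1}W_k(p_k\mu)W_{k+1}(\mu)$.
\end{lem}
\begin{proof}
Call the right hand side $W$. It is a projection in $\cA$. Let $\xi\in\Pi(1-W)\cH$, and let $y\in\cN(o\mapsto1,u_k\mapsto b)$.

Then $y\xi\in\cH(u_k\mapsto ab)$ and $y^*\in\cN(o\mapsto1)$. By (d), $y^*y\xi\in W\cH$. Hence $\|y\xi\|^2=\langle y^*y\xi,\xi\rangle=0$. By row 2 and Lemma \ref{lem:Eigen}, this forces $\xi=0$. Since $\Pi$ and $W$ commute, $\Pi\le W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Obstruction}]
Write $\cA$ as the $L^\infty$-space of a standard measure space, and view our countably many projections as measurable sets. By Lemmas \ref{lem:Orthogonal} and \ref{lem:Cover}, almost every point of $\Pi$ lies in $W_k(\mu_k)$ for a unique $\mu_k$, and
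$$
|\mu_k|=1\quad\text{and}\quad p_k\mu_{k+1}=\mu_k\quad\text{for all }k.
$$
Fix such a point. As $\mu_0\ne0$, we can choose $n_0$ in its support. Each point in the support of $\mu_k$ has a $p_k$-preimage in the support of $\mu_{k+1}$. Induction gives a thread.
\end{proof}

\section{Realization over the hyperfinite factor}\label{sec:Realization}

For this section, $D\subset F$ is an irreducible inclusion of hyperfinite $II_1$-factors, and $\sigma$ is a faithful action of a countable abelian group $G$ on $F$ which fixes $D$ pointwise. The action is outer, since $D'\cap F=\C$. We obtain a junction by
\begin{equation}\label{eq:Junction}
\cZ=\End_{D-D}(L^2(F)),\qquad U_g\widehat f=\widehat{\sigma_g(f)},\qquad\overline z=JzJ.
\end{equation}

\begin{thm}\label{thm:Realization}
For this junction, there is a fully faithful unitary tensor functor $\cC(\cZ,U)\to\Bim(\cR)$. Moreover, $\cS(\cZ,U)$ is the standard invariant of an irreducible $II_1$-subfactor $\cR\subset B$.
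\end{thm}

We first find $\cC(\cZ,U)$ as a non-full subcategory of $\Bim(F)$. We then twist it to remove the unwanted intertwiners.

\subsection{The coarse model}

Let $\chi_g$ be $L^2(F)$ with the actions $f\cdot\xi\cdot f'=f\xi\sigma_g(f')$. We identify $\chi_g\otimes\chi_h=\chi_{g+h}$ by $\xi\otimes\widehat1\mapsto\xi$. The conjugation $\chi_g\to\chi_{-g}$ is $U_{-g}J$.

Let $K=L^2(\{0,1\}^\N)$ for the uniform product measure. Let $Y=L^2(F)\otimes K\otimes L^2(F)$, with $F$ acting on the two outer sides. The algebra
$$
\cD=D\op\,\overline\otimes\,B(K)\,\overline\otimes\,D
$$
acts on $Y$ by intertwiners, using the two inner sides. The conjugation $J_Y(\xi\otimes\kappa\otimes\eta)=J\eta\otimes\overline\kappa\otimes J\xi$ normalizes $\cD$. We write $\overline q=J_YqJ_Y$ for $q\in\cD$.

Assign $\chi_g$ to $g$, and assign $Y$ to both $x$ and $\overline x$. A word $w=g_0x_1\cdots x_\ell g_\ell$ then gives the $F-F$ bimodule
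$$
Y_w=\chi_{g_0}\otimes_\C K\otimes_\C\chi_{g_1}\otimes_\C\cdots\otimes_\C K\otimes_\C\chi_{g_\ell},
$$
with one action of $\cD$ for each letter. If $w,w'$ have the same shape, let $\cK(w,w')$ be the space of $F-F$ maps $Y_w\to Y_{w'}$ which intertwine the action of $\cD$ at each letter. Otherwise, let $\cK(w,w')=0$.

\begin{lem}\label{lem:Coarse}
The spaces $\cK(w,w')$ form a copy of $\cC(\cZ,U)$, including its tensor product and conjugation.
\end{lem}
\begin{proof}
For length zero, use that $\sigma$ is outer. For positive length, apply the commutation theorem for tensor products.

The first factor $\chi_{g_0}$ is the irreducible $F-D$ bimodule $L^2(F)$. Each $K$ is irreducible under $B(K)$. Each inner $\chi_{g_j}$ is the $D-D$ bimodule $L^2(F)$. The $D-F$ maps $\chi_{g_\ell}\to\chi_{g'_\ell}$ are the multiples of $U_{g'_\ell-g_\ell}$. Hence $\cK(w,w')$ consists of the operators
$$
1\otimes z\otimes U_{g'_\ell-g_\ell},\qquad z\in\cZ^{\overline\otimes(\ell-1)},
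$$
acting trivially on each $K$. When we take a relative tensor product, the last factor of one such map fuses with the first factor of the next, which gives \eqref{eq:Tensor}. Conjugating each inner factor by $U_{-g}J$ gives the formula in Definition \ref{defn:Category}.
\end{proof}

\subsection{Twisting the left action}

For each $k\ge1$, suppose we have a finite partition of unity $(q_\alpha)$ in $\cD$. We will specify these partitions in Subsection \ref{sec:Choice}. Since free groups are residually finite, there are a matrix algebra $N_k$ and unitaries $\nu_\alpha\in N_k$ such that every nontrivial reduced word of length at most $2k$ in the $\nu_\alpha$ has trace zero. Set
$$
N=\overline{\bigotimes_{k\ge1}}N_k,\qquad N_{\le k}=N_1\otimes\cdots\otimes N_k,\qquad A=F\overline\otimes N\cong\cR.
$$

Let $w$ have length $\ell$, and let $\varepsilon_j=1$ if its $j$-th letter is $x$ and $\varepsilon_j=-1$ otherwise. For $\ba=(\alpha_1,\dots,\alpha_\ell)$, let $q^w_\ba$ be the projection on $Y_w$ which acts at the $j$-th letter by $q_{\alpha_j}$ if $\varepsilon_j=1$, and by $\overline{q_{\alpha_j}}$ otherwise. Define unitaries
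$$
O^w_k=\sum_\ba q_\ba^w\otimes\nu_{\alpha_\ell}^{\varepsilon_\ell}\cdots\nu_{\alpha_1}^{\varepsilon_1}\in\End(Y_w)\otimes N_k,
\qquad V_k^w=O_1^w\cdots O_k^w.
$$
For $y\in N_{\le k}$, set $\pi_w(y)=V^w_k(1\otimes y)V_k^{w*}$. This is independent of $k$.

We have $(\id\otimes\tau)(O_k^w(1\otimes y)O_k^{w*})=\tau(y)1$ for $y\in N_k$, and hence $(\id\otimes\tau)\circ\pi_w=\tau(\cdot)1$. So $\pi_w$ extends to a normal embedding $N\to\End(Y_w)\overline\otimes N$.

\begin{defn}
The $A-A$ bimodule $X_w$ is $Y_w\otimes L^2(N)$, where the left action of $N$ is $\pi_w$ and all other actions are the obvious ones.
\end{defn}

\begin{lem}\label{lem:Fusion}
There are coherent identifications $X_w\otimes_AX_{w'}=X_{ww'}$ and $\overline{X_w}=X_{\overline w}$. Under them, tensor products and conjugates of intertwiners of the form $t\otimes1$ are computed in $\Bim(F)$.
\end{lem}
\begin{proof}
The map $(\xi\otimes\widehat1)\otimes_A(\eta\otimes\widehat y)\mapsto(\xi\otimes_F\eta)\otimes\widehat y$ is a unitary from $X_w\otimes_AX_{w'}$ onto $Y_{ww'}\otimes L^2(N)$. It carries the left $N$-action to $(\id\otimes\pi_{w'})\circ\pi_w$. On $N_{\le k}$, this is $\Ad(V^{w'}_kV^w_k)$. As $O^w_j$ commutes with $O^{w'}_k$ for $j\ne k$, we have $V^{w'}_kV^w_k=V_k^{ww'}$. These identifications are associative.

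For conjugates, it suffices to treat $w=x$. Define an operator $\Gamma$ on $Y\otimes L^2(N)$ by $\Gamma(\xi\otimes\widehat y)=\pi_x(y)(\xi\otimes\widehat1)$. On $Y\otimes L^2(N_{\le k})$, let $V^L$ be the action of $V_k^x$. Let $V^R$ be the same product of sums, with each $\nu_\alpha$ acting by right multiplication. Both are unitary, and $\Gamma=V^L(V^R)^*$ on this subspace. So $\Gamma$ is unitary.

Conjugation by $\Gamma^*$ takes $\pi_x(y)$ to left multiplication by $y$. It takes right multiplication by $y$ to the conjugate of that operator by $V^R$. Moreover, $J_Y\otimes J$ conjugates $V^R$ to the action of $V_k^{\overline x}$. Therefore $(J_Y\otimes J)\Gamma^*$ is an antiunitary $X_x\to X_{\overline x}$ which exchanges the left and right actions. It sends $\xi\otimes\widehat1$ to $J_Y\xi\otimes\widehat1$.

The last assertion can be checked on the vectors $\xi\otimes\widehat1$, which generate $X_w$ as a right $N$-module.
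\end{proof}

\subsection{Choosing the partitions}\label{sec:Choice}

\begin{prop}\label{prop:Full}
The partitions can be chosen so that, for all words $w,w'$,
$$
\Hom_{A-A}(X_w,X_{w'})=\cK(w,w')\otimes1.
$$
\end{prop}
\begin{proof}
The inclusion $\supseteq$ holds for any choice. By taking adjoints, it suffices to prove the other inclusion when $|w|\ge|w'|$.

Let $(D_n)$ be increasing matrix algebras generating $D$. Let $\cD_n\subset\cD$ be the matrix algebra generated by $D_n\op$, $D_n$, and the operators on the first $n$ coordinates of $K$. Define $\cK_n(w,w')$ like $\cK(w,w')$, with $\cD_n$ in place of $\cD$. These weak$^*$ closed spaces decrease to $\cK(w,w')$. Define normal contractions on $B(Y_w,Y_{w'})$ by
$$
\Phi_k(t)=(\id\otimes\tau)\big(O_k^{w'}(t\otimes1)O_k^{w*}\big).
$$
If the $k$-th partition lies in $\cD_n$, then $\Phi_k$ fixes $\cK_n(w,w')$ pointwise.

\medskip\noindent\underline{Step 1: The partitions.}
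Enumerate the triples $(w,w',\varphi)$, where $|w|\ge|w'|$ and $\varphi$ runs over a countable dense subset of the predual of $B(Y_w,Y_{w'})$. In round $s\ge1$, we set $k=2s-2$ and choose the partitions numbered $k+1$ and $k+2$.

Take $n=n_s\ge s$ so that all earlier partitions lie in $\cD_n$. Let $(f_c)$ and $(f_c')$ be the spectral projections of a clock unitary and a shift unitary which generate $\cD_n$. Thus conjugation by the shift permutes the $f_c$. For $r\geq 1$, let $(h_d)_{d\in\{0,1\}^r}$ be the indicator functions of the cylinder sets on the next $r$ coordinates of $K$. The two partitions are $(f_ch_d)$ and $(f'_ch_d)$.

Call a tuple $\ba=((c_j,d_j))_j$ \underline{good} if $d_j\ne d_{j+1}$ for all $j$, and let $\Theta$ be the sum of the $q^w_\ba$ over good $\ba$. This projection is the same for both partitions, and it tends strongly to $1$ as $r\to\infty$. We may therefore choose $r$ so that, for the first $s$ triples and all $0\le m\le k$,
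\begin{equation}\label{eq:Small}
\big|\varphi\circ\Phi_{m+1}\circ\cdots\circ\Phi_k\big(t(1-\Theta)\big)\big|\le\|t\|/s\qquad\text{for all }t\in B(Y_w,Y_{w'}).
\end{equation}

\medskip\noindent\underline{Step 2: One round of averaging.}
We claim that if $|w'|\le|w|\le k+1$ and $t$ is an $F-F$ map, then
\begin{equation}\label{eq:Claim}
\Phi_{k+1}(\Phi_{k+2}(t))\,\Theta\in\cK_n(w,w').
\end{equation}
For good $\ba$, the word $\nu_{\alpha_\ell}^{\varepsilon_\ell}\cdots\nu_{\alpha_1}^{\varepsilon_1}$ is reduced of length $|w|$. By the choice of the $\nu_\alpha$, it is orthogonal to every word appearing in $O_{k+1}^{w'}$, except when the shapes agree and the tuple is again $\ba$. Hence $\Phi_{k+1}(t)\Theta=0$ if the shapes differ, and \eqref{eq:Claim} holds. If the shapes agree, then
$$
\Phi_{k+1}(t)\Theta=\sum_{\ba\text{ good}}q^{w'}_\ba\,t\,q_\ba^w.
$$
The same formula holds for $\Phi_{k+2}$ with the second partition. So $t_1=\Phi_{k+2}(t)\Theta$ intertwines the shift at each letter. The operator in \eqref{eq:Claim} is $\sum_{\ba\text{ good}}q^{w'}_\ba t_1q^w_\ba$ for the first partition, so it intertwines the clock at each letter. It still intertwines the shifts, because these permute the good projections. This proves the claim.

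\medskip\noindent\underline{Step 3: The intertwiners.}
Let $T\colon X_w\to X_{w'}$ be an $A-A$ map with $\|T\|\le1$. Right $N$-linearity gives $T\in\Hom_{F-F}(Y_w,Y_{w'})\overline\otimes N$. The conditional expectation of $T$ onto $N_{\le k}$ intertwines $\pi_w$ and $\pi_{w'}$ on the factor $N_{\le k}$. It therefore equals $V_k^{w'}(t_k\otimes1)V_k^{w*}$ for a contraction $t_k\in\Hom_{F-F}(Y_w,Y_{w'})$. Comparing consecutive expectations gives $t_{k-1}=\Phi_k(t_k)$.

Fix $m$. For large $s$, set $k=2s-2$ and $t'_s=t_k\Theta$. By \eqref{eq:Claim}, $t_s'\in\cK_{n_s}(w,w')$, so $t'_s$ is fixed by $\Phi_1,\dots,\Phi_k$. Hence
$$
t_m-t'_s=\Phi_{m+1}\circ\cdots\circ\Phi_k\big(t_k(1-\Theta)\big).
$$
By \eqref{eq:Small}, the contractions $t_s'$ converge weak$^*$ to $t_m$, and so $t_m\in\cK(w,w')$. All the $\Phi_k$ fix this space, so the $t_m$ are all equal. Thus $T=t_0\otimes1$.
\end{proof}

\subsection{The subfactor}

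\begin{proof}[Proof of Theorem \ref{thm:Realization}]
The first statement follows from Lemmas \ref{lem:Coarse} and \ref{lem:Fusion} and Proposition \ref{prop:Full}.

Let $C=A\rtimes_{\sigma\otimes\id}G$, with canonical unitaries $[g]$, so that $L^2(C)=\bigoplus_gX_g$. Apply (F2) to
$$
E=L^2(C)\otimes_A(X_x\oplus X_{\overline x})\otimes_AL^2(C).
$$
We obtain a tracial algebra $B\supset A$ with $H=L^2(B)=\bigoplus_{w\in\cW}X_w$, whose modular conjugation is the conjugation of words. The trivial bimodule occurs once, so $A'\cap B=\C$. Thus $B$ is a $II_1$-factor, and (S1) and (S4) agree with Definition \ref{defn:Candidate}. It remains to check the other three items.

\medskip\noindent\underline{(S2).}
Let $Z=H^{n-1}$, and let $Z_m$ be the sum of its summands of length $m$. Suppose $z\in Q_n$ is right $B$-linear, and consider its block from $Z_m\otimes H$ to $Z_{m'}\otimes H$.

Intertwiners preserve length. So if $m'>m$, this block vanishes on $Z_m\otimes L^2(C)$, which generates $Z_m\otimes H$ as a right $B$-module. Hence the block is zero. Taking adjoints, it is also zero for $m'<m$.

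It follows that $z$ preserves $Z\otimes L^2(C)$. Its restriction $z_0$ is right $C$-linear, and $z=z_0\otimes_C1_H=z_0\otimes_A1_{\bH_+}$. Conversely, every operator of this form is right $B$-linear. Commutation of $z_0$ with the right action of $[h]$ is the condition on blocks in Definition \ref{defn:Candidate}. The left subalgebra is obtained by applying $j_n$.

\medskip\noindent\underline{(S3).}
Take a basis of $H$ which is a union of bases of the $X_w$. Then $T_n$ is the sum of the corresponding weights $T_w$ on diagonal blocks. For $X_g$, the basis $\{[g]\}$ gives the stated formula.

For $|w|=\ell\ge1$, use the basis of vectors $\beta\otimes\widehat1$, where
$$
\beta=\widehat{f_0}\otimes\kappa_1\otimes\widehat{f_1}\otimes\cdots\otimes\kappa_\ell\otimes\widehat1.
$$
Here the $f_j\in F$ run over an orthonormal basis of $L^2(F)$, and the $\kappa_j$ run over one of $K$. The value of $T_w(z)$ at the vector functional of $\xi\otimes\widehat1$ is $\sum_\beta\langle z(\xi\otimes\beta),\xi\otimes\beta\rangle$. Since $z$ acts trivially on $K$, the terms do not depend on $\kappa_1$. So the sum is $0$ or $\infty$.

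Every normal positive functional on $Q_{n-1}$ is a sum of such vector functionals. Hence $T_w(z)=\infty\cdot q$ for a projection $q$. As $T_w$ is faithful and $Q_{n-1}$-bimodular, $q$ is the smallest projection with $z=z(q\otimes1)$. The formula for $T_n\op$ follows by symmetry.

\medskip\noindent\underline{(S5).}
The central vectors are the multiplicity space of $L^2(A)$ in $H^n$. They have orthonormal basis $[g_1]\otimes\cdots\otimes[g_n]$ with $\sum g_i=0$. For a two-sided bounded vector $b\in H$, let $b^{(g)}\in A[g]$ be its component in $X_g$. Then
$$
\langle b_1\otimes\cdots\otimes b_n,[g_1]\otimes\cdots\otimes[g_n]\rangle=\tau\big(b_1^{(g_1)}\cdots b_n^{(g_n)}\big).
$$
By traciality, the cyclic shift $\rho$ satisfies
$$
\langle\rho\zeta,b_1\otimes\cdots\otimes b_n\rangle=\langle\zeta,b_2\otimes\cdots\otimes b_n\otimes b_1\rangle,
$$
which is the equation defining the Burns rotation.
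\end{proof}

\section{A thread produces a realization}\label{sec:Thread}

We return to the notation of Subsection \ref{sec:Family}, and we fix a thread $(n_k)$ for $p$. We will construct $D\subset F$ and $\sigma$ whose junction \eqref{eq:Junction} is $(\cZ,U^p)$.

\subsection{A group with the prescribed labels}

Let $\Lambda$ be the free abelian group on the following generators, each of which is assigned a subset of $I$:
$$
\begin{array}{l|l}
\text{generator}&\text{assigned set}\\\hline
\mathsf s&\{u_k,v_k:k\in\N\}\\
\mathsf t_k\quad(k\in\N)&\{o,u_k,v_k,v_{k+1}\}\\
\mathsf r_{k,\mu}\quad(k\in\N,\ \mu\in\Z^{(\N)},\ |\mu|=0)&\{u_k,v_k,v_{k+1}\}
\end{array}
$$
For $\lambda\in\Lambda$, let $s(\lambda)$ be the coefficient of $\mathsf s$, and let $t(\lambda)$ be the sum of the coefficients of the $\mathsf t_k$. Define homomorphisms $m_k\colon\Lambda\to\Z^{(\N)}$ by
$$
m_k(\mathsf s)=\delta_{n_k},\qquad m_k(\mathsf r_{k,\mu})=p_k\mu,\qquad m_{k+1}(\mathsf r_{k,\mu})=\mu,
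$$
with value zero on all other generators. Then $|m_k(\lambda)|=s(\lambda)$. Define characters of $\Lambda$ by
$$
\phi_o=1,\qquad\phi_{u_k}(\lambda)=a^{s(\lambda)}b^{t(\lambda)},\qquad\phi_{v_k}(\lambda)=c^{m_k(\lambda)}.
$$

Let $\Lambda_i'$ be the subgroup generated by the generators whose assigned set contains $i$. Put
$$
\Lambda_o=\Lambda'_o,\qquad\Lambda_{u_k}=\Lambda'_{u_k},\qquad\Lambda_{v_k}=\{\lambda\in\Lambda'_{v_k}:s(\lambda)=t(\lambda)\}.
$$
The last condition is what hides the thread. The \underline{label of $\lambda$} is the function $i\mapsto\phi_i(\lambda)$ on $S_\lambda=\{i\in I:\lambda\in\Lambda_i\}$.

\begin{lem}\label{lem:Labels}
The labels of the elements of $\Lambda$ are exactly the basic labels for $p$.
\end{lem}
\begin{proof}
We sort $\lambda$ by the generators which occur in it.

The element $0$ gives row 0. The nonzero multiples of $\mathsf s$ give row 1, and those of $\mathsf t_k$ give row 2.

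Suppose at least two generators occur, all of the form $\mathsf t_k$. Then every $m_k(\lambda)$ is zero, and we get row 5 or row 6. These rows are attained by $\mathsf t_k-\mathsf t_{k+1}$ and $\mathsf t_0+\mathsf t_2$.

Suppose $\lambda\in\Lambda'_{u_k}$ is not one of the above. Then $\lambda\in\Lambda_i'$ exactly for $i\in\{u_k,v_k,v_{k+1}\}$. Because $(n_k)$ is a thread, $m_k=p_k\circ m_{k+1}$ on $\Lambda'_{u_k}$. So we get row 3 if $s(\lambda)\ne t(\lambda)$, and row 4 otherwise. All these labels are attained by the elements
$$
s\,\mathsf s+t\,\mathsf t_k+\mathsf r_{k,\,\mu-s\delta_{n_{k+1}}},\qquad|\mu|=s.
$$

In the remaining cases, $\lambda$ lies in neither $\Lambda_o'$ nor any $\Lambda'_{u_k}$. Note that $\Lambda'_{v_0}=\Lambda'_{u_0}$, and that two distinct subgroups $\Lambda'_{v_j}$ intersect inside some $\Lambda'_{u_k}$. So $S_\lambda\subseteq\{v_{k+1}\}$ for some $k$, and we get row 7 or row 8. These are attained by
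$$
s\,\mathsf s+s\,\mathsf t_k+\mathsf r_{k,\,\mu-s\delta_{n_{k+1}}}+\mathsf r_{k+1,0}\quad(|\mu|=s)
\qquad\text{and}\qquad\mathsf r_{0,0}+\mathsf r_{2,0}.\qedhere
$$
\end{proof}

\subsection{The inclusion}

Let $R_0$ and $R_1$ be copies of $\cR$. Let $L=R_0\rtimes\Z$ for an outer action, with canonical unitary $y$. Let $\gamma$ be the automorphism of $L$ fixing $R_0$ with $\gamma(y)=\theta y$, and let $\widetilde L=L\rtimes_\gamma\Z$, with canonical unitary $z$. We need three standard facts.
\begin{itemize}
\item The $L-L$ bimodules $L^2(L)z^n$ are irreducible and pairwise inequivalent.
\item As $R_0-L$ bimodules, or as $L-R_0$ bimodules, they are irreducible and all equivalent. Indeed, $R_0'\cap L=\C$, and $\gamma$ fixes $R_0$.
\item As an $R_0-R_0$ bimodule, $L^2(L)z^n$ is the sum of the irreducible bimodules $L^2(R_0)y^dz^n$. Two of these are equivalent exactly when they have the same $d$.
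\end{itemize}

Let $\Omega=\bigsqcup_{i\in I}\Lambda/\Lambda_i$, and identify $i\in I$ with the coset $\Lambda_i$. Let $\Lambda$ act on
$$
R_1\,\overline\otimes\,\overline{\bigotimes_{\omega\in\Omega}}\widetilde L_\omega
$$
as follows. It acts outerly on $R_1$, it carries $L_\omega$ identically to $L_{\lambda\omega}$, and it sends $z_\omega$ to $\overline{\phi_i(\lambda)}z_{\lambda\omega}$ for $\omega\in\Lambda/\Lambda_i$. Denote the canonical unitaries of the crossed product by $[\lambda]$.

Call $n\in\Z^{(\Omega)}$ \underline{balanced} if its sum over each $\Lambda/\Lambda_i$ is zero, and write $z^n=\prod_\omega z_\omega^{n(\omega)}$. Let $F$ be the subalgebra of the crossed product generated by $R_1$, the $L_\omega$, the $[\lambda]$, and the $z^n$ with $n$ balanced. It is hyperfinite by \cite{Connes}, as $\Lambda$ is abelian. Set
$$
D=R_1\,\overline\otimes\,\overline{\bigotimes_{\omega\notin I}}L_\omega\,\overline\otimes\,\overline{\bigotimes_{i\in I}}(R_0)_i.
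$$
For $i\in I$, let $\sigma_i=\Ad z_i$. It fixes $D$ and every $z^n$ pointwise, and
\begin{equation}\label{eq:Sigma}
\sigma_i(y_i)=\theta y_i,\qquad\sigma_i([\lambda])=\phi_i(\lambda)\,z_iz_{\lambda i}^*\,[\lambda].
\end{equation}
So the $\sigma_i$ preserve $F$ and define a faithful action $\sigma$ of $G=\Z^{(I)}$.

\begin{prop}\label{prop:Model}
We have $D'\cap F=\C$, and the junction \eqref{eq:Junction} of $D\subset F$ and $\sigma$ is isomorphic to $(\cZ,U^p)$.
\end{prop}
\begin{proof}
The space $L^2(F)$ is the orthogonal sum of the $D-D$ bimodules
$$
L^2\Big(R_1\overline\otimes\overline{\bigotimes_\omega}L_\omega\Big)z^n[\lambda],\qquad\lambda\in\Lambda,\ n\text{ balanced}.
$$
Each of these is a tensor product of an irreducible $R_1-R_1$ bimodule, whose class determines $\lambda$, with the spaces $L^2(L)z^{n(\omega)}$ for $\omega\in\Omega$. At the site $\omega$, the algebra acting on the left is $R_0$ if $\omega\in I$ and $L$ otherwise. The algebra acting on the right is $R_0$ if $\omega\in\lambda I$ and $L$ otherwise. Note that $I\cap\lambda I=S_\lambda$.

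Decomposing at the sites in $S_\lambda$ according to powers of $y$, we obtain bimodules $K(\lambda,n,d)$ with $d\in\Z^{(S_\lambda)}$. Each is an infinite tensor product of irreducible bimodules, so it is irreducible. By the three facts above,
$$
K(\lambda,n,d)\cong K(\lambda',n',d')\iff\lambda=\lambda',\ d=d',\text{ and }n=n'\text{ off }I\cup\lambda I.
$$

Fix an equivalence class. As $n$ is balanced, $n(i)$ is determined for $i\in S_\lambda$. For $i\notin S_\lambda$, the value $n(i)$ is arbitrary, and it determines $n(\lambda i)$. So the copies in the class are indexed by $\Z^{(I\setminus S_\lambda)}$. In particular, $L^2(D)=K(0,0,0)$ occurs once, and $D'\cap F=\C$.

By \eqref{eq:Sigma}, $U_i$ acts on this class by the scalar $\phi_i(\lambda)\theta^{d(i)}$ if $i\in S_\lambda$. If $i\notin S_\lambda$, it permutes the copies by increasing $n(i)$ by one. Thus the multiplicity space is $E_\psi$ as a representation of $G$, where $\psi(i)=\phi_i(\lambda)\theta^{d(i)}$. By Lemma \ref{lem:Labels}, the labels $\psi$ which occur are exactly those in $\mathcal L_p$. Each occurs for infinitely many classes, since $\Lambda/\Lambda_o$ is infinite and $n$ is arbitrary off $I\cup\lambda I$.

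The conjugation $J$ permutes the classes and replaces $\lambda$ by $-\lambda$. If $\lambda=0$, it replaces $(n,d)$ by $(-n,-d)$. Since $\Lambda$ is torsion free, only the class of $L^2(D)$ is fixed. Hence the other classes form pairs with multiplicity spaces $E_\psi$ and $\overline{E_\psi}$, and each type of pair occurs countably infinitely often. This is the junction $(\cZ,U^p)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The assertions about the family are Lemma \ref{lem:Borel}. By Proposition \ref{prop:Model} and Theorem \ref{thm:Realization}, (1) implies (2) and (4). Clearly (2) implies (3), and (4) implies (5). By \eqref{eq:U} and Theorem \ref{thm:Obstruction}, (5) implies (1).

Suppose (3) holds for $A\subset B$. Let $X$ and $\chi_g$ be the sub-bimodules of $L^2(B)$ given by the projections in $Q_1$ onto the words $x$ and $g$. Then $X$ is irreducible, and $\chi_0=L^2(A)$ because $e$ is the Jones projection. Partial isometries in $Q_2$ give unitaries $\chi_g\otimes\chi_{-g}\cong L^2(A)$, as well as $r_g$ and $l_g$. The corner of $Q_3$ at $X\otimes\chi_0\otimes X\cong X\otimes X$ is $\cZ$, and \eqref{eq:U} holds there. So Theorem \ref{thm:Obstruction} applies, and (1) holds.
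\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NoAxioms}]
The first statement follows from Theorem \ref{thm:Main} and Lemma \ref{lem:Threads}. If countably many relations characterized standard invariants, they would define a coanalytic subset of $\cP$, since $(\cS_p)$ is a Borel family. A complete analytic set is not coanalytic. The last statement holds because the $Q_n$ of $\cS_p$ are direct sums of type $I$ factors, and (2) and (3) of Theorem \ref{thm:Main} are equivalent.
\end{proof}

\section{An example}\label{sec:Examples}

\begin{ex}
Let $p_k(n)=n+1$ for all $k$ and $n$. A thread would be a strictly decreasing sequence in $\N$, so there is none. Thus $\cC_p$ is an explicit $W^*$-tensor category, with simple unit and with every object a direct sum of simple objects, which is not a full tensor subcategory of the bimodules over any factor.

Now let $p^{(m)}_k(n)=\min(n+1,m)$. The constant sequence $m$ is a thread for $p^{(m)}$, and $p^{(m)}\to p$ as $m\to\infty$. So $\cC_p$ is a limit of full tensor subcategories of $\Bim(\cR)$ with the same fusion rules, and $\cS_p$ is a limit of standard invariants of irreducible subfactors. Yet $\cS_p$ is not a standard invariant. The last paragraph of the proof of Theorem \ref{thm:Main} shows that $Q_1$, $Q_2$, and $Q_3$, with their tensor products and the Jones projection, already cannot be realized.
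\end{ex}

\end{document}
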